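\documentclass{llncs}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Next}{\mathsf{X}}
\newcommand{\Ev}{\mathsf{F}}
\newcommand{\Alw}{\mathsf{G}}
\newcommand{\ges}{\textsc{ge}\xspace}
\newcommand{\best}{\mathrm{best}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Good-Enough Synthesis without Determinization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
In \emph{good-enough synthesis}, a system must satisfy its LTL specification
on every input sequence for which some output sequence does so. Almagor and
Kupferman showed that the problem is 2EXPTIME-complete. Their upper bound
invokes Safraless synthesis, whose correctness proof rests on determinization
of B\"uchi automata and on the theory of tree automata and infinite games.
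We give a proof that needs none of these. They are replaced by one elementary
lemma, which compresses a system by keeping only the relative order of its
ranks and a permutation of the states of an automaton. The lemma is proved by
lexicographic descent. For the lower bound, adding one disjunct to the
specification replaces an inspection of the hardness proof for LTL
realizability.
\end{abstract}

\section{Introduction}

\emph{Synthesis} turns a specification into a system that meets it. The
specification is a formula $\psi$ of linear temporal logic (LTL) over input
and output signals, and the system has to produce its outputs on-line so that
$\psi$ holds whatever the inputs are \cite{PR89}. Some input sequences,
however, may leave the system no chance. In \emph{good-enough synthesis}
(\ges-synthesis), studied by Almagor and Kupferman \cite{AK20}, the system is
responsible only for the \emph{hopeful} input sequences: those that satisfy
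$\psi$ together with some output sequence. For example,
$\Ev\,\mathit{grant}\wedge\Alw(\mathit{grant}\to\mathit{req})$ cannot be
satisfied if no request ever arrives, but copying $\mathit{req}$ to
$\mathit{grant}$ is good enough.

The main theorem of \cite{AK20} states that LTL \ges-synthesis is
2EXPTIME-complete. The same requirement appears earlier, as \emph{remorsefree
dominance}, in the work of Damm and Finkbeiner \cite{DF11,DF14}, who also give
a doubly-exponential algorithm (see \cite{FP22} for the connection). Both
upper bounds build a universal co-B\"uchi automaton for the permitted
computations and hand it to a synthesis procedure for such automata. Building
the automaton is easy, and the difficulty lies in the procedure.

The \emph{Safraless} procedure of Kupferman and Vardi \cite{KV05}, and its
simpler descendants that count visits to accepting states
\cite{SF07,FJR09,CP23}, do not determinize. Their completeness proofs do. One
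has to know that if some system satisfies an $n$-state automaton, then so does
a system with $2^{O(n\log n)}$ states. This is obtained by applying the
construction of Safra or Piterman \cite{Saf88,Pit07}, followed by a theorem on
the memory needed for the resulting tree automaton or game.

We prove this bound directly. Each state of a correct system assigns
\emph{ranks} to the states of the automaton. The ranks may be huge, but they
can be ordered in only exponentially many ways. Our small system remembers
their order, together with a queue of the automaton's states. After every
step, it jumps to the ranking that has the same order and is lexicographically
least along the queue. Two short descent arguments show that this is safe
(Lemma~\ref{lem:compress}). The rest is a pigeonhole argument and an
elimination loop, and the only result that the upper bound imports is the
translation of LTL to B\"uchi automata.

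Several ingredients come from earlier work. Expressing the alternative outputs
by a copy of the output signals follows \cite{DF14}, and the resulting
automaton has the same language as the one in \cite{AK20}. The ranks and the
elimination loop are those of bounded synthesis \cite{SF07,FJR09}. Selecting
lexicographically least representatives is familiar from proofs of positional
determinacy \cite{EJ91}. The queue is a relative of latest appearance records
\cite{GH82} and of Piterman's dynamic names \cite{Pit07}. Order types,
threads, and lexicographic descent are used by Ben-Amram to construct ranking
functions for size-change termination without determinization \cite{Ben10}.
What is new, as far as we know, is the construction in
Lemma~\ref{lem:compress} and its proof.

For the lower bound, the argument in \cite{AK20} relies on a property of the
particular formulas in Rosner's hardness proof \cite{Ros92}, namely that all
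input sequences are hopeful for them. We need only the statement of his
theorem. We add to an arbitrary formula a disjunct that can always be
satisfied with knowledge of the future, and can never be enforced on-line.
The disjunct is a one-step version of an example that serves another purpose
in \cite{AK20}.

\section{Preliminaries}

Let $I$ and $O$ be disjoint finite sets of input and output signals. For
$x\in(2^I)^\omega$ and $y\in(2^O)^\omega$, the word $x\otimes y$ is their
letter-by-letter union. A \emph{transducer} $\T=\langle S,s_0,M,\tau\rangle$
has a finite set $S$ of states and starts in $s_0$. When it reads $i\in2^I$
in state $s$, it outputs $\tau(s,i)\in2^O$ and moves to
$M(s,i)$.\footnote{In \cite{AK20}, the output labels the state that is
entered. Storing the last output in the state converts our transducers to
that form, at the cost of a factor of $2^{|O|}$.} We write $\T(x)$ for its
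output sequence on $x$, and call $x\otimes\T(x)$ a \emph{computation} of $\T$.

Let $\psi$ be an LTL formula over $I\cup O$. Its size $|\psi|$ includes the
number of signals. A transducer \emph{realizes} $\psi$ if all its
computations satisfy $\psi$. An input sequence $x$ is \emph{hopeful} if
$x\otimes y\models\psi$ for some $y$. A transducer $\T$ \emph{\ges-realizes}
$\psi$ if $x\otimes\T(x)\models\psi$ for all hopeful $x$. The formula is
\emph{realizable}, or \emph{\ges-realizable}, if a transducer of the
corresponding kind exists.

A \emph{nondeterministic B\"uchi automaton} (NBW) is a tuple
$\A=\langle\Sigma,Q,Q_0,\delta,\alpha\rangle$, with $Q_0,\alpha\subseteq Q$
and $\delta:Q\times\Sigma\to2^Q$. A run on $\sigma_0\sigma_1\cdots$ is a
sequence $q_0q_1\cdots$ with $q_0\in Q_0$ and
$q_{j+1}\in\delta(q_j,\sigma_j)$. A run is accepting if it visits $\alpha$
infinitely often, and a word is accepted if it has an accepting run. By adding
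a rejecting sink, we assume that $\delta(q,\sigma)$ is never empty. A
transducer \emph{avoids} $\A$ if $\A$ accepts none of its computations.

We use two classical facts about LTL, one for each bound.

\begin{theorem}[\cite{VW94}]\label{thm:vw}
Given an LTL formula $\theta$, one can construct in time $2^{O(|\theta|)}$ an
NBW that accepts exactly the words that satisfy $\theta$.
\end{theorem}

\begin{theorem}[\cite{Ros92}]\label{thm:rosner}
Deciding whether an LTL formula is realizable is 2EXPTIME-hard.
\end{theorem}

\section{LTL Good-Enough Synthesis}

The computations that a good-enough system must not generate are recognized
by an NBW, so our task is to avoid an NBW. In Sections~\ref{sec:rank}
and~\ref{sec:compress}, we fix an NBW
$\A=\langle2^{I\cup O},Q,Q_0,\delta,\alpha\rangle$ with $n$ states.

\subsection{From Transducers to Rankings}\label{sec:rank}

A \emph{ranking} is a function $r:Q\to\N\cup\{\infty\}$. Intuitively, $r(q)$
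bounds the number of visits to $\alpha$ that a run now in $q$ can still make.
Let $[q\in\alpha]$ be $1$ if $q\in\alpha$ and $0$ otherwise, and let
$\infty+1=\infty$. For a letter $\sigma$, we write
$r\xrightarrow{\sigma}r'$ if
\begin{equation}\label{eq:step}
r'(q')+[q\in\alpha]\le r(q)
\qquad\text{for all $q\in Q$ and $q'\in\delta(q,\sigma)$.}
\end{equation}
A ranking is \emph{initial} if it is finite on $Q_0$. A set $W$ of rankings is
\emph{closed} if for all $r\in W$ and $i\in2^I$ there are $o\in2^O$ and
$r'\in W$ with $r\xrightarrow{i\cup o}r'$. A \emph{certificate} is a finite
closed set that contains an initial ranking.

\begin{lemma}\label{lem:rank}
If a transducer with $N$ states avoids $\A$, then there is a certificate in
which all finite ranks are at most $nN$.
\end{lemma}

\begin{proof}
Let $\langle S,s_0,M,\tau\rangle$ be the transducer. Consider the graph on
$S\times Q$ that has an edge from $(s,q)$ to $(M(s,i),q')$ whenever
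$q'\in\delta(q,i\cup\tau(s,i))$, and mark the vertices in $S\times\alpha$. Let
$r_s(q)$ be the supremum, over the finite paths from $(s,q)$, of the number of
visits to marked vertices. Prepending an edge to a path shows that
$r_s\xrightarrow{i\cup\tau(s,i)}r_{M(s,i)}$. Thus, $\{r_s:s\in S\}$ is closed.

If $r_s(q)>nN$, then some path from $(s,q)$ repeats a marked vertex. A cycle
through a marked vertex is then reachable from $(s,q)$, so $r_s(q)=\infty$.
This cannot happen when $s=s_0$ and $q\in Q_0$, since repeating the cycle
forever would give an accepting run on a computation of the transducer. Hence
$r_{s_0}$ is initial.
\qed
\end{proof}

\subsection{From Rankings to Small Transducers}\label{sec:compress}

The \emph{shape} of a ranking is obtained by renumbering its distinct finite
values as $0,1,2,\ldots$, in increasing order. There are at most $(n+1)^n$
shapes. Rankings of the same shape are finite on the same states, and compare
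every two states in the same way. We would like to keep only a few rankings of
each shape, and these have to be chosen with care.

\begin{example}
{\rm
Let $\A$ stay in its initial state $q\in\alpha$ until the first grant, and
then move to a rejecting sink. Let $r_c$ give rank $c$ to $q$ and rank $0$ to
the sink. Then $\{r_1,r_2\}$ is a certificate: $r_2$ moves to $r_1$ without a
grant, and $r_1$ moves to itself with one. The two rankings have the same
shape, but a system that replaces $r_1$ by $r_2$ postpones the grant forever.
\qed}
\end{example}

The example suggests choosing the least ranking of each shape. A pointwise
least one need not exist, so we minimize lexicographically, and let the order
of the coordinates evolve.

\begin{lemma}\label{lem:compress}
Given a certificate $W$, one can construct a transducer that avoids $\A$ and
has at most $N_0=n!\,(n+1)^n$ states, in time polynomial in $N_0$,
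$2^{|I\cup O|}$, and the size of $W$.
\end{lemma}

\begin{proof}
A \emph{queue} is a list of all the states in $Q$, each appearing once. For a
list $u$ of states, let $r(u)$ be the list of their ranks. For $r\in W$ and a
queue $\pi$, let $\best(r,\pi)$ be the ranking $\hat r\in W$ of the same shape
as $r$ for which $\hat r(\pi)$ is lexicographically least.

The states of the transducer are the pairs $(\best(r,\pi),\pi)$. Each is
determined by a shape and a queue, so there are at most $N_0$ of them. The
initial state is obtained from an initial ranking in $W$ and an arbitrary
queue. On input $i$ in state $(r,\pi)$, the transducer proceeds as follows,
with all choices fixed in advance.
\begin{enumerate}
\item Choose $o\in2^O$ and $r'\in W$ with $r\xrightarrow{i\cup o}r'$, and
output $o$.
\item Round each old rank down to a new one: for every $p\in Q$, choose a
state $h(p)$ that maximizes $r'(h(p))$ subject to $r'(h(p))\le r(p)$.
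By~(\ref{eq:step}), every state in $\delta(p,i\cup o)$ meets the constraint,
so $h(p)$ exists.
\item Apply $h$ to the entries of $\pi$, keep only the first occurrence of
each state, and append the missing states. This gives a queue $\pi'$. Move to
$(\best(r',\pi'),\pi')$.
\end{enumerate}
The bound on the time is immediate. To see that the transducer avoids $\A$,
fix an input sequence. Let $(r_j,\pi_j)$ be the state at time $j$, and let
$r'_j$ and $h_j$ be the choices made there. Note that $r'_j$ and $r_{j+1}$
have the same shape. A \emph{thread} is a sequence of states $(p_j)_{j\ge m}$,
starting at some time $m$, with $p_{j+1}=h_j(p_j)$.

\medskip\noindent
\emph{Every thread settles.} By this we mean that there is a \emph{limit}
$\ell\in\N\cup\{\infty\}$ such that, for all large enough $j$,
\begin{equation}\label{eq:settle}
r_j(p_j)=r'_j(p_{j+1})=\ell .
\end{equation}
Indeed, if $p_j$ is in position $k$ of $\pi_j$, then the position of $p_{j+1}$
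in $\pi_{j+1}$ is at most the number of distinct $h_j$-images of the first $k$
entries of $\pi_j$. So the position of the thread never increases, and is
eventually a constant $k$. Let $u_j$ list the first $k$ entries of $\pi_j$.
Once the position is constant, the $k$ images are distinct, and so
$u_{j+1}=h_j(u_j)$. The definitions of $h_j$ and of $\best$ then give,
respectively,
\[
r_j(u_j)\ \ge_{\rm lex}\ r'_j(u_{j+1})\ \ge_{\rm lex}\ r_{j+1}(u_{j+1}).
\]
The lexicographic order on $(\N\cup\{\infty\})^k$ is a well-order, so both
inequalities are eventually equalities. Their last coordinates
give~(\ref{eq:settle}).

\medskip\noindent
\emph{No run is accepting.} Suppose that $q_0q_1\cdots$ is an accepting run of
$\A$ on the computation. All the ranks $r_j(q_j)$ are finite: this holds for
$j=0$, and is preserved by~(\ref{eq:step}) and by equality of shapes. For each
$m$, consider the thread that starts in $q_m$ at time $m$. Among these
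threads, let $(p_j)_{j\ge m}$ have the least limit, $\ell$.

The run never rises above this thread: $r_j(q_j)\le r_j(p_j)$ for all
$j\ge m$. This is clear for $j=m$. If it holds for $j$, then
$r'_j(q_{j+1})\le r_j(p_j)$ by~(\ref{eq:step}). Hence
$r'_j(q_{j+1})\le r'_j(p_{j+1})$ by the maximality in the choice of
$h_j(p_j)$, and $r_{j+1}$ compares these two states in the same way.

Choose $t\ge m$ such that $q_t\in\alpha$ and~(\ref{eq:settle}) holds for all
$j\ge t$. Let $(\tilde p_j)_{j>t}$ be the thread that starts in $q_{t+1}$ at
time $t+1$. Since $r_t(q_t)$ is finite, (\ref{eq:step}) gives
$r'_t(\tilde p_{t+1})<r_t(q_t)\le\ell$. Moreover, if $j\ge t$ and
$r'_j(\tilde p_{j+1})<\ell=r'_j(p_{j+1})$, then
\[
r'_{j+1}(\tilde p_{j+2})\ \le\ r_{j+1}(\tilde p_{j+1})\ <\
r_{j+1}(p_{j+1})\ =\ \ell ,
\]
by the definition of $h_{j+1}$ and by equality of shapes. By induction, the
new thread stays strictly below $\ell$. It therefore settles at a limit
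smaller than $\ell$, contradicting the choice of $\ell$.
\qed
\end{proof}

\subsection{The Complexity of \ges-Synthesis}

Passing from a transducer to a certificate, back to a transducer, and again to
a certificate bounds the ranks. This leaves a finite search.

\begin{lemma}\label{lem:solve}
Given an NBW $\A$ over $2^{I\cup O}$ with $n$ states, one can find a
transducer that avoids $\A$, or determine that there is none, in time
$2^{O(n^2\log n+|I\cup O|)}$.
\end{lemma}

\begin{proof}
Start with the set $W$ of all rankings with values in
$\{0,\ldots,nN_0,\infty\}$. There are $(nN_0+2)^n=2^{O(n^2\log n)}$ of them.
As long as there are $r\in W$ and $i\in2^I$ for which no $o\in2^O$ and
$r'\in W$ satisfy $r\xrightarrow{i\cup o}r'$, remove $r$ from $W$. This takes
time polynomial in the number of rankings and letters. The final set $W$ is
closed. It contains every closed subset of the original set, since no member
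of such a subset can be the first of its members to be removed.

If $W$ contains an initial ranking, then Lemma~\ref{lem:compress} provides the
transducer. Conversely, suppose that some transducer avoids $\A$. By
Lemmas~\ref{lem:rank} and~\ref{lem:compress}, so does one with at most $N_0$
states. By Lemma~\ref{lem:rank} again, there is a certificate whose finite
ranks are at most $nN_0$. It is contained in $W$, so $W$ contains an initial
ranking.
\qed
\end{proof}

We can now prove Theorem~1 of \cite{AK20}.

\begin{theorem}\label{thm:main}
Deciding whether an LTL formula $\psi$ is \ges-realizable is
2EXPTIME-complete. When it is, a transducer that \ges-realizes $\psi$ can be
constructed in time $2^{2^{O(|\psi|)}}$.
\end{theorem}

\begin{proof}
For the upper bound, let $\psi'$ be $\psi$ with the signals in $O$ replaced by
fresh copies $O'$. Apply Theorem~\ref{thm:vw} to $\psi'\wedge\neg\psi$, and
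erase the signals in $O'$ from the letters on the transitions. The resulting
NBW $\A$ has $2^{O(|\psi|)}$ states, and it accepts $x\otimes y$ iff $x$ is
hopeful and $x\otimes y\not\models\psi$. Thus, a transducer \ges-realizes
$\psi$ iff it avoids $\A$, and Lemma~\ref{lem:solve} applies.

For the lower bound, we reduce from realizability
(Theorem~\ref{thm:rosner}). Given $\varphi$, add a fresh input $a$ and a fresh
output $b$, and let
\[
\psi=\varphi\vee(b\leftrightarrow\Next a).
\]
A transducer that realizes $\varphi$, extended to ignore $a$ and keep $b$
false, \ges-realizes $\psi$. Conversely, let $\T$ \ges-realize $\psi$. Every
input sequence is hopeful for $\psi$, as the first value of $b$ can be chosen
equal to the second value of $a$. So $\T$ realizes $\psi$. Consider the
transducer over the original signals that simulates $\T$ and supplies $a$ by
itself: false in the first step, and afterwards the negation of the previous
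value of $b$. Every simulated computation satisfies $\psi$ and violates
$b\leftrightarrow\Next a$. Hence this transducer realizes $\varphi$.
\qed
\end{proof}

\section{Guarantees and High-Quality Good-Enough Synthesis}

Almagor and Kupferman also allow a \emph{guarantee}, which has to hold on all
input sequences, and specifications in the multi-valued logic
$\mathrm{LTL}[\mathcal F]$, which assigns to each word $w$ a value
$\sem{w,\psi}\in[0,1]$. These variants change only the automaton that is given
to Lemma~\ref{lem:solve}.

In place of Theorem~\ref{thm:vw}, we use its multi-valued version
\cite{ABK16}, with the usual assumption that the operators in $\mathcal F$ can
be evaluated efficiently. Given $\psi$, one can compute in exponential time a
set $V$ of at most $2^{|\psi|}$ numbers that contains all the values of
$\psi$, and, for each $v\in V$, an NBW $\A_v$ with $2^{O(|\psi|^2)}$ states
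that accepts exactly the words of value $v$.

\begin{corollary}
Given an $\mathrm{LTL}[\mathcal F]$ formula $\psi$, a set
$B\subseteq V\times V$, and an LTL formula $\gamma$, one can find in
doubly-exponential time a transducer $\T$ that realizes $\gamma$ and satisfies
$(\sem{x\otimes y,\psi},\sem{x\otimes\T(x),\psi})\notin B$ for all $x$ and
$y$, or determine that there is none.
\end{corollary}

\begin{proof}
For each $(c,d)\in B$, intersect $\A_d$ with the version of $\A_c$ that
ignores the outputs it reads and guesses its own. Take the union of these NBWs
and an NBW for $\neg\gamma$. The union has exponentially many states, and the
transducers that avoid it are exactly the required ones. Apply
Lemma~\ref{lem:solve}.
\qed
\end{proof}

The set $B$ of pairs with $c>d$ gives high-quality \ges-synthesis, and the set
of pairs with $c\ge v>d$ gives its variant with threshold $v$. The pairs with
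$c\ge d$ and $\mathtt{comb}(c,d)<v$ give the assume-guarantee variant with
value at least $v$, since the combining function $\mathtt{comb}$ of
\cite{AK20} is non-increasing in its first argument. In each case, $\gamma$ is
an optional guarantee.

\section{Discussion}

Determinization does more than the upper bound requires. A deterministic
automaton has to classify every word, with no help. To bound the size of a
system, we may assume that a correct one is at hand and let its ranks guide
the construction. This is why Lemma~\ref{lem:compress} needs no trees of
subsets, no new acceptance condition, and no determinacy theorem. The lemma
applies to every NBW, so it also provides the completeness bound of order
$2^{O(n\log n)}$ for classical bounded synthesis.

The algorithm itself is the known counting algorithm, and we claim no gain in
running time. We have also not treated the stochastic variants of
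\ges-synthesis, which are solved in \cite{AK20} by means of deterministic
parity automata. It would be interesting to know whether a similar compression
can preserve the expected value of a system.

\end{document}
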